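\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathbb W_0}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\title{A short proof of the Bernstein--von Mises theorem for drift vector fields of multi-dimensional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian inference on the periodic drift $b$ in the $d$-dimensional equation
\[
dX_t=b(X_t)dt+dW_t,\qquad 0\le t\le T,
\]
is studied for truncated Gaussian wavelet priors. A short proof is given of the nonparametric Bernstein--von Mises theorem of Nickl and Ray, and of the accompanying central limit theorem for the maximum a posteriori (MAP) estimate. In the basis of scaling functions the posterior precision matrix is, up to the penalty, a sparse matrix whose fluctuations are controlled by second moments alone. No testing, chaining or expansion of posterior Laplace transforms is required. The same computation yields the contraction rates in $L^2$ and in supremum norm. The restrictions $d\le3$ for the limit theorems and $d\le4$ for the near-optimal supremum norm rate are removed.
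\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be a standard Brownian motion in $\R^d$ and $b$ a Lipschitz vector field of period one in each variable. The stochastic differential equation
\begin{equation}\label{sde}
dX_t=b(X_t)dt+dW_t,\qquad X_0=x_0\in\R^d,
\end{equation}
has a unique strong solution. The statistical problem is to learn $b$, and with it the invariant measure $\mu_b$ of the process modulo $\mathbb Z^d$, from one trajectory $X^T=(X_t:0\le t\le T)$ as $T\to\infty$.

For $d=1$ the Bayesian theory can be built on local times \cite{MVZ06,PSZ13}. For $d\ge2$, rates for kernel estimators are known (e.g., \cite{DR07,AS22}), and Nickl and Ray \cite{NR20} developed a theory for Gaussian wavelet priors. They proved contraction rates in $L^2$ and $L^\infty$ and, for $d\le3$, a Bernstein--von Mises theorem for $b$, together with asymptotic normality of the MAP estimate. Giordano and Ray \cite{GR25} have since treated real-valued functionals in any dimension in the reversible model $b=\nabla B$.

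The proof in \cite{NR20} has several stages. Chaining bounds for the diffusion, based on the Poisson equation, are combined with the testing theory of \cite{MVZ06} to give an $L^2$-rate. The posterior is then localised, and its Laplace transform is expanded by the change of measure method of \cite{C14,CN14,CR15}, giving an $L^\infty$-rate. A second localisation and expansion give the limit theorem. This method is also used in \cite{GR25}. An alternative based on Stein's method, applied to white noise and histogram models, is proposed in \cite{R26}.

Here we prove the theorems of \cite{NR20}, under weaker hypotheses and in every dimension, by computing with the posterior directly. It is Gaussian, with precision $T(\hat\Gamma+\Lambda)$, where $\hat\Gamma$ is the $N\times N$ Gram matrix of the occupation measure of $X^T$ and $\Lambda$ is the penalty. The prior is written in wavelets, but we write $\hat\Gamma$ in the scaling functions of the finest level. It then has only $O(N)$ non-zero entries, each with mean square error $O(N/T)$ about its ergodic limit. Adding these errors shows that $\hat\Gamma$ is within $O_P(N/\sqrt T)$ of its limit $\Gamma$. This crude bound is sufficient in the whole parameter range of \cite{NR20}. The Bernstein--von Mises theorem becomes a statement about centred Gaussian laws with converging covariances, and needs no preliminary contraction rate. The MAP estimate solves a linear system whose error terms can be read off. Moreover $\Gamma$ is almost diagonal, which controls both the bias and the supremum norm.

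The individual devices are known. The explicit Gaussian posterior was analysed for $d=1$ in \cite{PSZ13}, and its matrix form appears in \cite{MSZ14}. Gaussianity is also noted in \cite{NR20}, where it serves to pass between the posterior and its mean. Second moment bounds for Gram matrices are classical in series regression \cite{N97}. Banded Gram matrices were used to obtain supremum norm bounds in \cite{H03,CC15} and, for conjugate posteriors, in \cite{YG16}. The passage from finite-dimensional limits to limits in a multiscale space is that of Castillo and Nickl \cite{CN13,CN14}. Our contribution is to show that these devices, with one variance bound for time averages, can replace all the stages described above. No result of \cite{NR20} is used. Apart from textbook facts on wavelets, function spaces and martingales, the only input is the classical Gaussian bound for the transition density at time one.

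\section{Main results}

\subsection{Notation and wavelet bases}\label{notation}

Functions on $\T^d=\R^d/\mathbb Z^d$ are identified with their periodic extensions, and the same symbols denote spaces of scalar functions and of vector fields. We write $\|\cdot\|_p$ for $L^p$-norms and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2$. For a positive weight $\mu$ we set $\langle f,g\rangle_\mu=\int(f\cdot g)\mu$, with norm $\|\cdot\|_\mu$. The H\"older, Sobolev and Besov spaces are $C^s$, $H^s$ and $B^s_{pq}$. Constants in $\lesssim$ and $\simeq$ never depend on $T$.

Take the periodised tensor Daubechies basis of regularity $S$ (Section 4.3 of \cite{GN16}) and multiply its elements by the $d$ coordinate vectors. This gives an orthonormal basis $(\Phi_{l,m}:l\ge-1,\,m)$ of the square integrable vector fields, with $O(2^{ld})$ elements at level $l$. Let $V_J$ be the span of the levels $l\le J$, let $N=\dim V_J\simeq2^{Jd}$, and let $P_J$ be the orthogonal projection onto $V_J$, with $P_{-2}=0$. For $f\in C^s$, $0<s<S$,
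\begin{equation}\label{approx}
\|f-P_lf\|_\infty\lesssim2^{-ls},\qquad |\langle f,\Phi_{l,m}\rangle|\lesssim2^{-l(s+d/2)}.
\end{equation}

The scaling functions at level $J+1$, multiplied by the coordinate vectors, form a second orthonormal basis $\varphi_1,\dots,\varphi_N$ of $V_J$. Each $\varphi_k$ is supported in a ball of radius $O(2^{-J})$ about a point $x_k$, each support meets $O(1)$ others, and
\begin{equation}\label{local}
\|\varphi_k\|_\infty\lesssim N^{1/2},\qquad \|\varphi_k\|_1\lesssim N^{-1/2}.
\end{equation}
It follows that
\begin{equation}\label{sup}
\|v\|_\infty\simeq N^{1/2}\max_k|\langle v,\varphi_k\rangle|\quad\text{for }v\in V_J,
\end{equation}
and that the projections $P_l$ are uniformly bounded on $L^\infty$.

For $d/2<\rho<S$, the separable Banach space $B^{-\rho}_{\infty1}$ consists of the wavelet series $z$ with
\[
\|z\|_{-\rho}=\sum_l2^{-l(\rho-d/2)}\max_m|\langle z,\Phi_{l,m}\rangle|<\infty .
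\]
Clearly $\|z\|_{-\rho}\lesssim\|z\|_2$. The norm of $B^\rho_{1\infty}$ is equivalent to $\sup_l2^{l(\rho-d/2)}\sum_m|\langle\eta,\Phi_{l,m}\rangle|$, so $B^{-\rho}_{\infty1}$ embeds continuously into the dual space $(B^\rho_{1\infty})^*$. Both $B^{-\rho}_{\infty1}$ and $(B^\rho_{1\infty})^*$ grow with $\rho$, so assuming $\rho<S$ will cost nothing.

For laws on a normed space $\mathcal Y$, put $\beta_{\mathcal Y}(\nu,\nu')=\sup_F|\int F\,d(\nu-\nu')|$, where $F$ ranges over the functions with $\sup|F|+\mathrm{Lip}(F)\le1$. For separable $\mathcal Y$ this metrises weak convergence.

\subsection{The periodic diffusion; prior and posterior}

All that we need to know about the ergodic behaviour of \eqref{sde} is contained in the following standard statement, proved in Section \ref{appendix}.

\begin{proposition}\label{erg}
Let $b$ be periodic and Lipschitz. The process $X$ modulo $\mathbb Z^d$ has a unique invariant probability measure. Its density $\mu_b$ is Lipschitz, is bounded away from zero and solves $\frac12\Delta\mu_b=\dv(b\mu_b)$ weakly. For all bounded Borel $f:\T^d\to\R$, all $x_0$ and all $T\ge1$,
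\begin{equation}\label{var}
\E_b\Big(\frac1T\int_0^Tf(X_t)dt-\int f\mu_b\Big)^2\le C(b)\Big(\frac{\|f\|_2^2}{T}+\frac{\|f\|_\infty^2}{T^2}\Big).
\end{equation}
\end{proposition}

By Girsanov's theorem the log-likelihood is
\[
\ell_T(b)=\int_0^Tb(X_t)\cdot dX_t-\frac12\int_0^T|b(X_t)|^2dt .
\]
The prior $\Pi$, taken from \cite{NR20}, is the law on $V_J$ of
\[
b=\sum_{l\le J}\sum_m2^{-l(\alpha+d/2)}g_{l,m}\Phi_{l,m},\qquad g_{l,m}\text{ i.i.d. }\mathcal N(0,1),\qquad 2^J\simeq T^{1/(2a+d)} .
\]
The posterior $d\Pi(b|X^T)\propto e^{\ell_T(b)}d\Pi(b)$ is Gaussian. Its mean $\hat b_T$ is thus also the MAP, or penalised least squares, estimate.

The data are generated by a fixed drift $b_0$. The symbols $\P$, $\E$ and $O_P$ refer to their law, $\mu_0=\mu_{b_0}$, and all limits are for $T\to\infty$. We assume throughout that
\begin{equation}\label{standing}
d\ge1,\qquad b_0\in C^s\text{ with }s>1,\qquad a>d/2,\qquad 0\le\alpha\le a,
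\end{equation}
and, as usual, that the wavelets are sufficiently regular: $S>\max(s,d/2)$.

\subsection{Contraction rates in $L^2$ and in supremum norm}

Put $\eps_T=T^{-(a\wedge s)/(2a+d)}\simeq2^{-J(a\wedge s)}$.

\begin{theorem}\label{thm1}
Under \eqref{standing}, $\|\hat b_T-b_0\|_2=O_P(\eps_T)$, and for every $M_T\to\infty$,
\[
\Pi\big(b:\|b-b_0\|_2\ge M_T\eps_T\,\big|\,X^T\big)\to0\quad\text{in probability}.
\]
\end{theorem}

\begin{theorem}\label{thm2}
If in addition $\alpha<a$, the same conclusions hold with $\|\cdot\|_\infty$ in place of $\|\cdot\|_2$ and $\eps_T\sqrt{\log T}$ in place of $\eps_T$.
\end{theorem}

These statements contain Theorems 1 and 2 and Corollary 1 of \cite{NR20} (numbered as in the arXiv version). Theorem 1 there assumes $a>\max(d-1,1/2)$, which implies $a>d/2$, and gives the rate $\eps_T\log T$ in the equivalent norm $\|\cdot\|_{\mu_0}$. Theorem 2 there assumes, among other things, $a\wedge s>\max(3d/2-1,1)$ and $\alpha<a\wedge s-d/2$, and gives the rate
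\[
(\log T)^\delta\,T^{-\frac{s\wedge[a-(d/2-2)_+]}{2a+d}},\qquad\delta>5/2 .
\]

\subsection{Bernstein--von Mises theorems for the drift}

Let $(\W(\eta):\eta\in L^2)$ be the centred Gaussian process with covariance $\langle\eta,\eta'\rangle_{1/\mu_0}$. By Lemma \ref{subg} below, the series $\sum_{l,m}\W(\Phi_{l,m})\Phi_{l,m}$ lies in $B^{-\rho}_{\infty1}$ almost surely when $\rho>d/2$. We denote it by $\W$ too, and its law by $\mathcal N_{b_0}$. Its action on $\eta\in B^\rho_{1\infty}\subset L^2$ is $\lim_l\W(P_l\eta)=\W(\eta)$ almost surely. So $\mathcal N_{b_0}$ is the tight Gaussian measure on $(B^\rho_{1\infty})^*$ that appears in \cite{NR20}. The main result is the following pair of theorems.

\begin{theorem}\label{thm3}
Assume \eqref{standing}, $\alpha<a$ and $\rho>d/2$. Let $\mathcal Y$ be $B^{-\rho}_{\infty1}$ or $(B^\rho_{1\infty})^*$. Then, for $b\sim\Pi(\cdot|X^T)$,
\[
\beta_{\mathcal Y}\big(\mathcal L(\sqrt T(b-\hat b_T)\,|\,X^T),\,\mathcal N_{b_0}\big)\to0\quad\text{in probability}.
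\]
\end{theorem}

\begin{theorem}\label{thm4}
Assume in addition that
\begin{equation}\label{extra}
s\ge a>d,\qquad s>a-1+d/2,\qquad \alpha\le a-d/2 .
\end{equation}
Then $\sqrt T(\hat b_T-b_0)\to\mathcal N_{b_0}$ in distribution in $\mathcal Y$.
\end{theorem}

Theorems 3 and 4 of \cite{NR20} reach these conclusions in $(B^\rho_{1\infty})^*$ under the hypotheses
\[
d\le3,\quad b_0\in C^s\cap H^s,\quad s\ge a>\max(3d/2-1,1),\quad s>a-1+d/2,\quad 0\le\alpha<a-d/2 .
\]
Since $\max(3d/2-1,1)\ge d$, these imply \eqref{standing} and \eqref{extra}.

\begin{remark}
The restrictions on $d$ in \cite{NR20} come from approximating $\eta/\mu_0$ by its $L^2$-projection onto $V_J$. This leaves a bias term involving the whole posterior error $b-b_0$. The explicit posterior leads instead to the $L^2(\mu_0)$-projection, see \eqref{galerkin}, for which the component of $b-b_0$ in $V_J$ contributes no bias. On the other hand, our proof depends on conjugacy and says nothing about non-Gaussian or hierarchical priors.
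\end{remark}

\subsection{Consequences for the invariant measure}\label{invsec}

For completeness we also record the resulting limit theorem for $\mu_b$. It contains Theorems 5 and 6 of \cite{NR20}, where $d\le3$. Let $L=\frac12\Delta+b_0\cdot\nabla$, and for $g\in L^2$ let $u_g\in H^2$ solve $Lu_g=g-\int g\mu_0$. If $d=1$, put $\mathcal Z=C(\T)$. If $d\ge2$, put $\mathcal Z=(B^r_{1\infty}\cap L^2)^*$ for any $r>d/2-1$.

\begin{theorem}\label{thm5}
Assume \eqref{standing} and \eqref{extra}. There is a tight centred Gaussian variable $\mathbb M$ in $\mathcal Z$ with $\E\langle\mathbb M,g\rangle\langle\mathbb M,g'\rangle=\langle\nabla u_g,\nabla u_{g'}\rangle_{\mu_0}$ such that
\[
\beta_{\mathcal Z}\big(\mathcal L(\sqrt T(\mu_b-\mu_{\hat b_T})\,|\,X^T),\,\mathcal L(\mathbb M)\big)\to0\quad\text{in probability},
\]
and $\sqrt T(\mu_{\hat b_T}-\mu_0)\to\mathbb M$ in distribution in $\mathcal Z$.
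\end{theorem}

\section{Proofs of main results}

We shall repeatedly use
\[
\sqrt T\simeq2^{J(a+d/2)},\qquad \sqrt{N/T}\simeq2^{-Ja},\qquad N/\sqrt T\simeq2^{-J(a-d/2)}\to0 .
\]

\subsection{The posterior in closed form}

Write $\langle f,g\rangle_T=T^{-1}\int_0^T(f\cdot g)(X_t)dt$. For a bounded vector field $f$, define three elements of $V_J$:
\[
\hat\Gamma f=\sum_k\langle f,\varphi_k\rangle_T\,\varphi_k,\qquad
\Gamma f=\sum_k\langle f,\varphi_k\rangle_{\mu_0}\,\varphi_k,\qquad
Df=\sum_k\mu_0(x_k)\langle f,\varphi_k\rangle\,\varphi_k .
\]
Inverses and operator norms $\|\cdot\|_{p\to p}$ always refer to the restrictions to $V_J$. Put
\[
\Lambda=\frac1T\sum_{l\le J}2^{l(2\alpha+d)}(P_l-P_{l-1}),\qquad A=\hat\Gamma+\Lambda,
\]
so that $A$ is symmetric and positive definite on $V_J$. Define $\xi\in V_J$ by
\[
\langle\xi,v\rangle=\frac1{\sqrt T}\int_0^Tv(X_t)\cdot dW_t,\qquad v\in V_J .
\]
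Substituting $dX_t=b_0(X_t)dt+dW_t$ into $\ell_T$ shows that the log-density of the posterior is, up to a constant,
\[
-\tfrac T2\langle Ab,b\rangle+T\langle\hat\Gamma b_0+T^{-1/2}\xi,\,b\rangle .
\]
Completing the square, and writing $b^\perp=b_0-P_Jb_0$, we obtain
\begin{gather}
Z:=\sqrt T(b-\hat b_T)\sim\mathcal N(0,A^{-1})\quad\text{given }X^T,\label{post}\\
\hat b_T-b_0=A^{-1}(T^{-1/2}\xi+\theta)-b^\perp,\qquad \theta:=\hat\Gamma b^\perp-\Lambda P_Jb_0 .\label{mean}
\end{gather}

\subsection{Second moment bounds for the precision matrix}

\begin{lemma}\label{key}
Let $\delta_T=\|\hat\Gamma-\Gamma\|_{2\to2}+\|\hat\Gamma-\Gamma\|_{\infty\to\infty}$. Then:
\begin{enumerate}
\item[(a)] $\E\delta_T^2\lesssim N^2/T$ and $\E\|(\hat\Gamma-\Gamma)b^\perp\|_2^2\lesssim2^{-2Js}N/T$;
\item[(b)] $\|\Gamma-D\|_{\infty\to\infty}\lesssim2^{-J}$ and $\|\Gamma b^\perp\|_\infty\lesssim2^{-J(s+1)}$;
\item[(c)] $\|\Lambda\|_{p\to p}\lesssim2^{-2J(a-\alpha)}$ for $p=2,\infty$, and $\|\Lambda P_Jb_0\|_\infty\lesssim T^{-1}\sum_{l\le J}2^{l(2\alpha+d-s)}$.
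\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the basis $(\varphi_k)$, the $(k,k')$ entry of $\hat\Gamma-\Gamma$ is the centred time average of $f=\varphi_k\cdot\varphi_{k'}$. Here $\|f\|_2^2\lesssim N$ and $\|f\|_\infty^2\lesssim N^2$. By \eqref{var} and $N\lesssim T$, the entry has second moment $O(N/T)$. Each row has $O(1)$ non-zero entries, so the squared Frobenius norm has expectation $O(N^2/T)$. The Frobenius norm dominates the $2\to2$ norm. Up to a constant it also dominates the largest absolute row sum, hence by \eqref{sup} the $\infty\to\infty$ norm. For the second claim apply \eqref{var} to $f=b^\perp\cdot\varphi_k$, for which $\|f\|_2^2\lesssim2^{-2Js}$ and $\|f\|_\infty^2\lesssim2^{-2Js}N$, and sum over $k$.

(b) Since $\mu_0$ is Lipschitz, \eqref{local} gives, for every bounded $f$,
\[
|\langle(\Gamma-D)f,\varphi_k\rangle|=\Big|\int(\mu_0-\mu_0(x_k))\,f\cdot\varphi_k\Big|\lesssim2^{-J}N^{-1/2}\|f\|_\infty .
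\]
By \eqref{sup}, $\|(\Gamma-D)f\|_\infty\lesssim2^{-J}\|f\|_\infty$. Both claims follow, because $Db^\perp=0$ and $\|b^\perp\|_\infty\lesssim2^{-Js}$.

(c) Sum over $l$, using that the $P_l$ are uniformly bounded on $L^2$ and $L^\infty$ and that $\|(P_l-P_{l-1})b_0\|_\infty\lesssim2^{-ls}$.
\end{proof}

Let $\Omega_T=\{\delta_T\le(N^2/T)^{1/4}\}$. By Lemma \ref{key}(a) and Chebyshev's inequality, $\P(\Omega_T)\to1$.

\begin{lemma}\label{inv}
For $T$ large we have, uniformly on $\Omega_T$,
\[
\|\hat\Gamma\|_{2\to2}+\|\Gamma^{-1}\|_{2\to2}+\|A^{-1}\|_{2\to2}\lesssim1 .
\]
If $\alpha<a$, then also $\|A-\Gamma\|_{2\to2}\to0$ and $\|A^{-1}\|_{\infty\to\infty}\lesssim1$, uniformly on $\Omega_T$.
\end{lemma}

\begin{proof}
Since $\langle\Gamma v,v\rangle=\|v\|_{\mu_0}^2$, the eigenvalues of $\Gamma$ lie between $\min\mu_0$ and $\max\mu_0$. Those of $\hat\Gamma$ lie within $\delta_T$ of this interval, and $A\ge\hat\Gamma$. This proves the first claim. If $\alpha<a$, Lemma \ref{key}(b,c) shows that $\|A-\Gamma\|_{2\to2}$ and $\|A-D\|_{\infty\to\infty}$ tend to zero uniformly on $\Omega_T$. By \eqref{sup}, for $v\in V_J$,
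\[
\|v\|_\infty\lesssim\|Dv\|_\infty\le\|Av\|_\infty+o(1)\|v\|_\infty,
\]
and the last term can be absorbed into the left-hand side.
\end{proof}

\subsection{Subgaussian wavelet series}

Call a random wavelet series $Y$ \emph{$K$-subgaussian} if $\E e^{\langle Y,v\rangle}\le2e^{K\|v\|_2^2}$ for all $v\in\bigcup_lV_l$. The white noise $\W$ is an example. Part (b) of the next lemma is the argument of \cite{CN13,CN14}.

\begin{lemma}\label{subg}
Fix $K$, and let $\rho>d/2$.
\begin{enumerate}
\item[(a)] If $Y\in V_J$ is $K$-subgaussian, then $\E\|Y\|_2\lesssim\sqrt N$ and $\E\|Y\|_\infty\lesssim\sqrt{N\log N}$.
\item[(b)] Every $K$-subgaussian series lies in $B^{-\rho}_{\infty1}$ almost surely. If $Y_n$ are $K$-subgaussian and $\langle Y_n,v\rangle\to\mathcal N(0,\|v\|^2_{1/\mu_0})$ in distribution for each $v\in\bigcup_lV_l$, then $Y_n\to\mathcal N_{b_0}$ in distribution in $B^{-\rho}_{\infty1}$.
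\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_q$ be unit vectors. From $x^2\le e^x+e^{-x}$ we get $\E\langle Y,v_i\rangle^2\le4e^K$. Jensen's inequality gives $\exp(u\,\E\max_i|\langle Y,v_i\rangle|)\le4qe^{Ku^2}$ for $u>0$, and the choice $u=\sqrt{\log4q}$ yields
\[
\E\max_{i\le q}|\langle Y,v_i\rangle|\le(1+K)\sqrt{\log4q}.
\]
Applied to the $\varphi_k$, these bounds and \eqref{sup} prove (a). Applied to the wavelets of each level, the maximal inequality gives
\[
\E\|Y-P_\kappa Y\|_{-\rho}\lesssim\tau_\kappa:=\sum_{l>\kappa}2^{-l(\rho-d/2)}\sqrt{l+2}<\infty,
\]
so $Y\in B^{-\rho}_{\infty1}$ almost surely. With $\beta=\beta_{B^{-\rho}_{\infty1}}$ it follows that
\[
\beta(\mathcal L(Y_n),\mathcal N_{b_0})\le\beta(\mathcal L(P_\kappa Y_n),\mathcal L(P_\kappa\W))+C\tau_\kappa .
\]
For fixed $\kappa$ the first term tends to zero by the Cram\'er--Wold device. Now let $\kappa\to\infty$.
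\end{proof}

\begin{lemma}\label{both}
There is a constant $K$ such that, for $T$ large, the following are $K$-subgaussian: $Z$, conditionally on any outcome in $\Omega_T$; and $\xi1_{\Omega_T}$ and $\Gamma^{-1}\xi1_{\Omega_T}$, under $\P$.
\end{lemma}

\begin{proof}
All three lie in $V_J$, so it suffices to test against $v\in V_J$. For $Z$ use \eqref{post} and Lemma \ref{inv}. The stochastic integral $\langle\xi,v\rangle$ has quadratic variation $\langle\hat\Gamma v,v\rangle$, so the exponential supermartingale gives
\[
\E\exp\big(\langle\xi,v\rangle-\tfrac12\langle\hat\Gamma v,v\rangle\big)\le1 .
\]
On $\Omega_T$ we have $\langle\hat\Gamma v,v\rangle\le C\|v\|_2^2$. Hence $\E\exp\langle\xi1_{\Omega_T},v\rangle\le1+e^{C\|v\|_2^2/2}$. For the last claim replace $v$ by the non-random vector $\Gamma^{-1}v$.
\end{proof}

In particular, by Lemma \ref{subg}(a) and $\P(\Omega_T)\to1$,
\begin{equation}\label{noise}
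\|\xi\|_2=O_P(\sqrt N),\qquad \|\xi\|_\infty=O_P(\sqrt{N\log N}).
\end{equation}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}

Decompose
\begin{equation}\label{theta}
\theta=\Gamma b^\perp+(\hat\Gamma-\Gamma)b^\perp-\Lambda P_Jb_0 .
\end{equation}
By Lemma \ref{key} and \eqref{sup}, the first two terms have supremum norms $O(2^{-J(s+1)})$ and $O_P(2^{-Js}N/\sqrt T)$. As $\alpha\le a$, the third has supremum norm at most a multiple of $T^{-1}\sum_{l\le J}2^{l(2a+d-a\wedge s)}\lesssim\eps_T$. Thus $\|\theta\|_\infty+\|b^\perp\|_\infty=O_P(\eps_T)$.

Let $p=2$ for Theorem \ref{thm1} and $p=\infty$ for Theorem \ref{thm2}. By \eqref{post}, \eqref{mean} and Lemma \ref{inv}, on $\Omega_T$,
\[
E^\Pi\big[\|b-b_0\|_p\,\big|\,X^T\big]\lesssim T^{-1/2}\big(E^\Pi[\|Z\|_p\,|\,X^T]+\|\xi\|_p\big)+\|\theta\|_\infty+\|b^\perp\|_\infty .
\]
By Lemmas \ref{subg}(a) and \ref{both} and by \eqref{noise}, the right-hand side is $O_P(\eps_T)$ for $p=2$ and $O_P(\eps_T\sqrt{\log T})$ for $p=\infty$. Jensen's inequality gives the rates for $\hat b_T$, and Markov's inequality those for the posterior. \qed

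\subsection{Proofs of Theorems \ref{thm3} and \ref{thm4}}

By the embedding in Section \ref{notation} it suffices to take $\mathcal Y=B^{-\rho}_{\infty1}$. Fix $v\in\bigcup_lV_l$, and let $T$ be so large that $v\in V_J$. For every $w\in V_J$,
\begin{equation}\label{galerkin}
\langle\Gamma^{-1}v,w\rangle_{\mu_0}=\langle v,w\rangle=\langle v/\mu_0,w\rangle_{\mu_0}.
\end{equation}
So $\Gamma^{-1}v$ is the $L^2(\mu_0)$-orthogonal projection of $v/\mu_0$ onto $V_J$. Since $\bigcup_JV_J$ is dense,
\begin{equation}\label{limvar}
\langle\Gamma^{-1}v,v\rangle=\|\Gamma^{-1}v\|_{\mu_0}^2\to\|v/\mu_0\|^2_{\mu_0}=\|v\|^2_{1/\mu_0}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take any $T_n\to\infty$ and any outcomes $\omega_n\in\Omega_{T_n}$, and let $Y_n$ have the conditional law \eqref{post} at $\omega_n$. The $Y_n$ are $K$-subgaussian by Lemma \ref{both}. By Lemma \ref{inv},
\[
A^{-1}-\Gamma^{-1}=A^{-1}(\Gamma-A)\Gamma^{-1}
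\]
tends to zero in the $2\to2$ norm along this sequence. So the variance $\langle A^{-1}v,v\rangle$ of the centred normal variable $\langle Y_n,v\rangle$ has the limit \eqref{limvar}, and Lemma \ref{subg}(b) gives $Y_n\to\mathcal N_{b_0}$. The sequence was arbitrary, so the distance in the theorem tends to zero uniformly on $\Omega_T$. Finally, $\P(\Omega_T)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By \eqref{mean},
\[
\sqrt T(\hat b_T-b_0)-\Gamma^{-1}\xi=\sqrt TA^{-1}\theta+A^{-1}(\Gamma-A)\Gamma^{-1}\xi-\sqrt Tb^\perp .
\]
Under \eqref{extra} we have $2\alpha+d-s\le a$, so Lemma \ref{key}(c) gives $\sqrt T\|\Lambda P_Jb_0\|_\infty\lesssim2^{Ja}/\sqrt T\simeq2^{-Jd/2}$. Together with \eqref{theta}, Lemma \ref{key}, \eqref{noise} and \eqref{approx}, this yields
\begin{align*}
\sqrt T\|\theta\|_2&=O_P\big(2^{J(a+d/2-s-1)}+2^{J(d/2-s)}+2^{-Jd/2}\big),\\
\|\Gamma-A\|_{2\to2}\|\xi\|_2&=O_P\big(2^{J(d-a)}+2^{J(d/2-2(a-\alpha))}\big),\\
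\sqrt T\|b^\perp\|_{-\rho}&=O\big(2^{J(a+d/2-s-\rho)}\big).
\end{align*}
Every exponent is negative, by \eqref{extra} and $\rho>d/2$. Lemma \ref{inv} and $\|\cdot\|_{-\rho}\lesssim\|\cdot\|_2$ therefore give
\[
\|\sqrt T(\hat b_T-b_0)-\Gamma^{-1}\xi\|_{-\rho}\to0\quad\text{in probability}.
\]

It remains to find the limit of $\Gamma^{-1}\xi$. The stochastic integral $\langle\Gamma^{-1}\xi,v\rangle=\langle\xi,\Gamma^{-1}v\rangle$ has a non-random integrand $\Gamma^{-1}v$ evaluated along the path. Its quadratic variation is
\[
\langle\hat\Gamma\Gamma^{-1}v,\Gamma^{-1}v\rangle=\langle\Gamma^{-1}v,v\rangle+O(\delta_T),
\]
which tends to $\|v\|_{1/\mu_0}^2$ in probability by \eqref{limvar}. A continuous local martingale started at zero is a Brownian motion evaluated at its quadratic variation (\cite{RY99}, Section V.1). Hence $\langle\Gamma^{-1}\xi,v\rangle\to\mathcal N(0,\|v\|^2_{1/\mu_0})$ in distribution. Apply Lemmas \ref{subg}(b) and \ref{both} to $\Gamma^{-1}\xi1_{\Omega_T}$, and use $\P(\Omega_T)\to1$.
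\end{proof}

\section{Proof for Section \ref{invsec}}

This section is not needed for Theorems \ref{thm1}--\ref{thm4}. As in \cite{NR20}, we apply the delta method to $b\mapsto\mu_b$. We use the operator $G=2\Delta^{-1}\dv$ and the facts (B1)--(B3) of Section \ref{appendix}.

\begin{lemma}\label{R}
Let $|t|<s$, $2\le p\le\infty$ and $1\le q\le\infty$. For $f\in B^{t-1}_{pq}$, the equation $w=G(b_0w)+Gf$ has a unique solution $w=Rf$ in $B^t_{pq}$, and $R:B^{t-1}_{pq}\to B^t_{pq}$ is bounded. Moreover $\mu_0\in C^s$, and $\langle Rf,g\rangle=-\langle f,\nabla u_g\rangle$ for $f,g\in L^2$.
\end{lemma}

\begin{proof}
Iterating (B1) and (B2), any solution of $w=\mathrm{const}+G(b_0w)$ in $B^t_{pq}$ lies in $B^{t'}_{pq}$ for all $t'<s+1$. In particular $\mu_0\in C^s\cap C^2$, by \eqref{fp}.

Suppose that $w=G(b_0w)$. Then $w\in H^2$, $\int w=0$ and $L^*w=\frac12\Delta w-\dv(b_0w)=0$. For $v=w/\mu_0\in H^2$, the identities $L(v^2)=2vLv+|\nabla v|^2$ and $L^*\mu_0=0$ give
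\[
0=\langle L^*w,v\rangle=\int(vLv)\mu_0=-\tfrac12\|\nabla v\|_{\mu_0}^2 .
\]
So $v$ is constant, and $\int w=0$ forces $w=0$. The map $w\mapsto G(b_0w)$ is compact on $B^t_{pq}$ by (B1)--(B3), so the Fredholm alternative proves the first claim. The solution does not depend on $(t,p,q)$, since any two of these spaces lie in a third.

The argument also shows that $\mu_0$ spans the kernel of $L^*$. Hence $u_g$ exists, again by the Fredholm alternative. Finally $\int Rf=0$ and $L^*Rf=\dv f$, so $\langle Rf,g\rangle=\langle Rf,Lu_g\rangle=-\langle f,\nabla u_g\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
Let $b\in V_J$, $h=b-b_0$ and $w=\mu_b-\mu_0$. By \eqref{fp}, $w=G(b_0w)+G(h\mu_b)$, that is,
\[
w=R(h\mu_0)+R(hw).
\]
Since $R:L^2\to H^1$ is bounded, $\|w\|_{H^1}\lesssim\|h\|_\infty(1+\|w\|_2)$. For small $\|h\|_\infty$ this gives $\|w\|_2\lesssim\|h\|_\infty$, and then
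\begin{equation}\label{delta}
\|\mu_b-\mu_0-R(h\mu_0)\|_{H^1}\lesssim\|h\|_\infty^2 .
\end{equation}
We have $\eps_T\sqrt{\log T}=o(T^{-1/4})$ because $s\ge a>d/2$. By Theorem \ref{thm2}, the right-hand side of \eqref{delta} is thus $o(T^{-1/2})$ in probability, both for $\hat b_T$ and for a posterior draw. As $H^1$ embeds into $\mathcal Z$, we may replace $\sqrt T(\mu_b-\mu_{\hat b_T})$ by $R(\mu_0Z)$, and $\sqrt T(\mu_{\hat b_T}-\mu_0)$ by $R(\mu_0\sqrt T(\hat b_T-b_0))$.

Take $\rho=1$ if $d=1$, and $d/2<\rho<\min(s,r+1)$ if $d\ge2$. By (B2) and Lemma \ref{R}, the map $z\mapsto R(\mu_0z)$ is bounded from $B^{-\rho}_{\infty1}$ to $B^{1-\rho}_{\infty1}$, which embeds into $\mathcal Z$. Theorems \ref{thm3} and \ref{thm4} now give both limits, with $\mathbb M=R(\mu_0\W)$. Approximating $\W$ by $P_l\W$ and using Lemma \ref{R}, we find $\langle\mathbb M,g\rangle=-\W(\mu_0\nabla u_g)$, which has the stated covariance.
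\end{proof}

\section{Appendix: Standard facts on periodic diffusions}\label{appendix}

We use the following textbook properties of Besov spaces on $\T^d$, for $t\in\R$ and $1\le p,q\le\infty$ (see \cite{T83}, and Chapter 3 of \cite{ST87} for the periodic setting).
\begin{enumerate}
\item[(B1)] The Fourier multiplier $G=2\Delta^{-1}\dv$, with values in the distributions of mean zero, is bounded from $B^t_{pq}$ to $B^{t+1}_{pq}$.
\item[(B2)] Multiplication by a $C^s$ function is bounded on $B^t_{pq}$ if $|t|<s$.
\item[(B3)] The embedding $B^{t+1}_{pq}\subset B^t_{pq}$ is compact.
\end{enumerate}
Only (B1) is needed for Proposition \ref{erg}, along with $L^\infty\subset B^0_{\infty\infty}$ and $B^t_{\infty\infty}=C^t$ for non-integer $t>0$.

We also use the classical Gaussian bounds \cite{A68,QRZ03}. For bounded Lipschitz $b$, the law of $X_1$ in $\R^d$ given $X_0=x$ has a density lying between $c_1e^{-C_1|x-y|^2}$ and $C_2e^{-c_2|x-y|^2}$, with positive constants independent of $x$ and $y$.

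\begin{proof}[Proof of Proposition \ref{erg}]
Let $Q_t$ be the transition operators of the process on $\T^d$. Summing the Gaussian bounds over $\mathbb Z^d$ shows that $Q_1$ has a kernel with $c\le p(x,y)\le C$, where $0<c<1$. Splitting $p=c+(p-c)$ gives Doeblin's inequality
\[
\osc Q_1f\le(1-c)\osc f,\qquad \osc f:=\sup f-\inf f .
\]
So there is a unique invariant probability measure $\mu$. Its density $\mu(y)=\int p(x,y)\mu(dx)$ lies in $[c,C]$.

Invariance and It\^o's formula give $\frac12\Delta\mu=\dv(b\mu)$ weakly, or equivalently
\begin{equation}\label{fp}
\mu=1+G(b\mu).
\end{equation}
Since $b\mu$ is bounded, (B1) gives $\mu\in C^{1/2}$. Then $b\mu\in C^{1/2}$, so $\mu\in C^{3/2}$, and $\mu$ is Lipschitz.

For \eqref{var} we may assume $\int f\mu=0$, since centring increases the norms of $f$ by at most a constant factor. For $t\ge1$,
\[
\|Q_tf\|_\infty\le\osc Q_tf\le(1-c)^{t-2}\osc Q_1f\lesssim(1-c)^t\|f\|_1 .
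\]
Also $Q_t$ is a contraction on $L^2(\mu)$. Hence $|\langle f,Q_tf\rangle_\mu|\lesssim(1-c)^t\|f\|_2^2$ for all $t\ge0$. For the process started from $\mu$ it follows that
\[
\E_\mu\Big(\int_0^{T-1}f(X_t)dt\Big)^2\le2T\int_0^\infty|\langle f,Q_tf\rangle_\mu|\,dt\lesssim T\|f\|_2^2 .
\]
For the process started from $x_0$, the law of $X_1$ is at most $(C/c)\mu$. By the Markov property, the same bound therefore holds for $\int_1^Tf(X_t)dt$. Finally $|\int_0^1f(X_t)dt|\le\|f\|_\infty$, and \eqref{var} follows.
\end{proof}

\end{document}
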